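# Square-Root Skin Effect in Disordered Chains with a Single Non-Hermitian Impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a single non-Hermitian impurity displaces the eigenstates of a disordered chain of $N$ sites. Numerical work indicated a robust scale-free skin effect, with a displacement proportional to $N$. For unidirectional hopping and any fixed disorder strength, we prove instead that the mean center of mass shifts by $\kappa\ln(t_r/\gamma_r)\sqrt N+o(\sqrt N)$, where $t_r$ and $\gamma_r$ are the bulk and impurity hoppings. The coefficient $\kappa$ is explicit and becomes nonzero at a sharp threshold. This proves the non-monotonic dependence on hopping and gives its exact phase boundaries. Scale-free behavior survives in a weak-disorder scaling limit, whose crossover function we obtain exactly. We also prove that the scale-free effect disappears for bidirectional hopping with a pure loop spectrum, and for a Hermitian bulk, where the shift is at most logarithmic.

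## I. Introduction

Non-reciprocal hopping can drive an extensive number of eigenstates to one end of a chain [1,2]. If the ends are joined by an impurity bond, a clean chain shows a softer accumulation, with a decay length proportional to the system size. This scale-free localization was identified in Ref. [3]. It has exact solutions [4] and also occurs with a Hermitian bulk [5].

Molignini, Arandes and Bergholtz [6] added a random potential to this setting. They computed the mean center of mass (mcom) of the eigenstates analytically without disorder and numerically with it. They found that increasing the rightward hopping first moves the states to the left and then to the right. They concluded that disorder turns this scale-free effect into a stable phase, with the size dependence of the clean chain. A circuit experiment has since reported the effect [7]. For a Hermitian bulk, however, later numerics found that the disorder needed to destroy scale-free states decreases with size [8].

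A separate line of work concerns disordered rings without an impurity, whose limiting spectra are known [9,10]. Silvestrov [11] argued that the logarithm of an eigenstate with complex energy performs a random walk. This picture was recently developed for unidirectional chains [12] and connected to random Dirac fermions in a continuum approximation [13]. Random-walk maxima also govern erratic skin localization [14]. To our knowledge, the response of these states to an impurity has not been derived. One obstacle is that the steps of the walk depend on the eigenvalue, which depends on the whole sample. Another is that a fixed impurity is invisible at the leading, Brownian, order.

Here we overcome both obstacles for the model of Ref. [6]. First, we give exact bounds at every size. Second, we find the asymptotic mcom at every fixed disorder strength, which is our main result. Third, we compute the crossover that connects it to the clean formula. Finally, we treat bidirectional and Hermitian hopping. The longer proofs are in the appendices.

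## II. Model

We consider

$$
H=\sum_{n=1}^{N-1}\big(t_r|n+1\rangle\langle n|+t_l|n\rangle\langle n+1|\big)+\sum_{n=1}^N V_n|n\rangle\langle n|+\gamma_r|1\rangle\langle N| , \tag{1}
$$

with $t_r,\gamma_r>0$ and $0\le t_l\le t_r$. The $V_n$ are independent and uniform on $[-V,V]$, and $\langle\cdot\rangle$ denotes the disorder average. The two phase diagrams of Ref. [6] correspond to $t_l=0$ and $t_l=t_r$.

Each eigenvalue $E$ has a single normalized right eigenvector $\psi^E$, up to a phase, because $\psi_N$ determines the other components. Sums over $E$ include algebraic multiplicity. We define

$$
\mathcal A(\ell)=\Big\langle\frac1N\sum_E|\psi^E_\ell|^2\Big\rangle,\qquad
X_N=\sum_{\ell=1}^N\ell\,\mathcal A(\ell)-\frac{N+1}2,\qquad a=\ln\frac{t_r}{\gamma_r}. \tag{2}
$$

Thus $X_N$ is the mcom measured from the middle of the chain. A scale-free exponential profile has $|X_N|\propto N$. Below, $c$ and $C$ denote positive constants independent of $N$.

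## III. Results

### A. Exact relations at finite size

Let $t_l=0$ and put $\psi_0=\gamma_r\psi_N/t_r$. The eigenvalue equation becomes $(E-V_n)\psi_n=t_r\psi_{n-1}$, so

$$
P(E)\equiv\prod_{n=1}^N(E-V_n)=t_r^Ne^{-a}, \tag{3}
$$

$$
\Big|\frac{\psi_k}{\psi_0}\Big|^2=e^{S_k},\qquad S_k=\sum_{n\le k}x_n,\qquad x_n=-2\ln\Big|\frac{E-V_n}{t_r}\Big|,\qquad S_N=2a. \tag{4}
$$

Equation (3) does not depend on the order of the $V_n$. Conditioning on their unordered values therefore fixes the spectrum. Each eigenstate is then a walk with fixed steps taken in uniformly random order. We write $\mathbb E$ and $\mathbb P$ for averages and probabilities over that order.

Write $x_n=y_n+h/N$ with $\sum_n y_n=0$, and regard $h$ as a free parameter at fixed $y_n$. Then

$$
X_N=\Big\langle\frac1N\sum_E D_E(2a)\Big\rangle,\qquad
D_E(h)=\mathbb E\,\frac{\sum_{n=1}^N ne^{S_n}}{\sum_{n=1}^N e^{S_n}}-\frac{N+1}2 . \tag{5}
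$$

**Proposition 1.** *Let $t_l=0$ and $N\ge2$. The weight $\mathcal W(\ell)=\sum_{n\le\ell}\mathcal A(n)$ lies between the flat value $\ell/N$ and the clean value $(e^{2a\ell/N}-1)/(e^{2a}-1)$. The shift $X_N$ has the sign of $a$, vanishes at $a=0$, and never exceeds its clean value in magnitude.*

*Proof.* Extend the steps periodically. Rotating them preserves $\mathbb E$. At $h=0$ it also rotates the normalized weights, so every site has mean weight $1/N$ and $D_E(0)=0$. Increasing $h$ multiplies the weights by an increasing function of $n$. This strictly lowers the normalized weight of the first $\ell<N$ sites.

For the other bound, set $W_m=\sum_{n=m+1}^{m+N}e^{S_n}$. The weight of the first $\ell$ sites equals $(W_\ell/W_0-1)/(e^h-1)$. The ratios $W_{m+1}/W_m$ are identically distributed and $W_N/W_0=e^h$, so $\mathbb E\ln(W_\ell/W_0)=h\ell/N$. Jensen's inequality gives $\mathbb E(W_\ell/W_0)\ge e^{h\ell/N}$, which is the required bound for either sign of $h$. The claims on $X_N$ follow from $X_N=\sum_\ell[\ell/N-\mathcal W(\ell)]$. ∎

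This use of rotations is a lattice version of an argument for Brownian bridges [15]. The proposition implies $\sum_\ell|\mathcal W(\ell)-\ell/N|=|X_N|$. Hence $X_N=o(N)$ forces the whole averaged profile to become flat on the scale $N$.

### B. Long chains at fixed disorder

For $v$ uniform on $[-V,V]$, let $U(E)$ and $\sigma^2(E)$ be the mean and variance of $\ln|(E-v)/t_r|$. The function $\sigma$ is continuous and strictly positive. The complex eigenvalues accumulate on the following curve, with the following density [9,10]:

$$
\mathcal C=\{E\notin\mathbb R:U(E)=0\},\qquad
d\nu=\frac{|\nabla U|}{2\pi}|dE|=\frac1{4\pi V}\Big|\ln\frac{E+V}{E-V}\Big|\,|dE| . \tag{6}
$$

We also define

$$
F(z)=\sqrt{\frac\pi8}\;z\,e^{z^2/2}\,\mathrm{erfc}\big(|z|/\sqrt2\big), \tag{7}
$$

which increases from $-1/2$ to $1/2$.

**Theorem 1.** *Let $t_l=0$ and fix $t_r,V>0$. Uniformly for $c\le|a|\le C\sqrt N$,*

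$$
X_N=N\int_{\mathcal C}F\Big(\frac{a}{\sigma(E)\sqrt N}\Big)d\nu(E)+o\big(|a|\sqrt N\big). \tag{8}
$$

*In particular, for every fixed $\gamma_r>0$,*

$$
\boxed{\;\mathrm{mcom}=\frac{N+1}2+\kappa\,\ln\frac{t_r}{\gamma_r}\,\sqrt N+o(\sqrt N),\qquad
\kappa=\sqrt{\frac\pi8}\int_{\mathcal C}\frac{d\nu(E)}{\sigma(E)}\;} \tag{9}
$$

The proof occupies Appendices A and B. It involves no expansion in $V$, and it covers the regime where real and complex eigenvalues coexist.

By Eq. (9), no fixed impurity produces a scale-free phase at any $V>0$. By Eq. (8), a shift of order $N$ appears only when $|\ln(t_r/\gamma_r)|$ reaches order $\sqrt N$.

A sharp phase diagram remains, with order parameter $\lim X_N/\sqrt N$. The function $U$ increases with $|\mathrm{Im}\,E|$ and, on the real axis, with $|E|$. Its minimum is $U(0)=\ln(V/t_r)-1$. Therefore $\kappa>0$ exactly when $t_r>V/e$:

| Region | $\lim X_N/\sqrt N$ |
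|---|---|
| $t_r\le V/e$ | zero |
| $V/e<t_r<\gamma_r$ | negative, against the hopping |
| $t_r>\max(V/e,\gamma_r)$ | positive, along the hopping |

For every $\gamma_r>V/e$, this proves the non-monotonicity observed in Ref. [6].

The onset is also explicit. Just above threshold, $\mathcal C$ shrinks to the origin, where $\sigma=1$. It meets the real axis at $\pm E_c$ and carries the mass $E_c/V$ that is missing from the real spectrum. Since $U(x)\simeq U(0)+x^2/2V^2$ for small real $x$,

$$
\kappa\simeq\tfrac12\sqrt{\pi\ln(e\,t_r/V)}\qquad(t_r\downarrow V/e). \tag{10}
$$

### C. Analytical mcom at weak disorder

The limits $V\to0$ and $N\to\infty$ do not commute. The crossover between them can be computed exactly.

**Theorem 2.** *Let $t_l=0$, fix $a$, and let $N\to\infty$ with $NV^2/(3t_r^2)\to w\in(0,\infty)$. Then*

$$
\frac{X_N}N\to\int_0^{2\pi}\frac{d\theta}{2\pi}\,M(a,w\cos^2\theta), \tag{11}
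$$

$$
M(a,T)=\frac12\int_0^\infty dy\,e^{-y}\,\frac{(a/r)\sinh r-\sinh a}{\cosh r-\cosh a},\qquad r=\sqrt{a^2+2Ty}. \tag{12}
$$

The proof is in Appendix C. Two limits provide checks.

As $T\to0$, $M$ tends to $\frac12(\coth a-1/a)$. This is the large-$N$ form of the clean result in Ref. [6].

As $T\to\infty$ with $a=z\sqrt T$,

$$
M\to\frac12\int_0^\infty\frac{z\,e^{-y}\,dy}{\sqrt{z^2+2y}}=F(z). \tag{13}
$$

This recovers the function in Theorem 1 by an independent route.

The clean behavior thus lasts up to lengths of order

$$
N_*=(t_r/V)^2\max\{1,\ln^2(t_r/\gamma_r)\}. \tag{14}
$$

This reconciles Theorem 1 with the numerics of Ref. [6]. For example, their values $N=50$ and $V=0.1$ give $w\le1/6$ for all $t_r\ge1$.

### D. Bidirectional hopping case

For $t_l>0$ the spectrum depends on the order of the $V_n$. Put $\tau=\sqrt{t_lt_r}$. Let $\varrho$ be the limiting eigenvalue distribution of the open Hermitian chain with hopping $\tau$ and potential $V_n$. It is supported in $\Sigma=[-V-2\tau,V+2\tau]$. We now set

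$$
U(E)=\int\ln|(E-\epsilon)/t_r|\,d\varrho(\epsilon),\qquad d\nu=\frac{|\nabla U|}{2\pi}|dE|\quad\text{on }\{U=0\}.
$$

**Theorem 3.** *Fix $0<t_l<t_r$ and $V>0$ such that $U<0$ on $\Sigma$. If $a/\sqrt N\to\alpha\in\mathbb R$, then*

$$
\frac{X_N}N\to\int F\big(\alpha/\sigma(E)\big)\,d\nu(E), \tag{15}
$$

*where $\sigma^2(E)>0$ is the variance per site defined in Appendix D. For fixed $\gamma_r$, the averaged profile, as a distribution of $\ell/N$, converges weakly to the uniform one.*

The hypothesis says that the spectral loop encloses $\Sigma$, so the spectrum has no real wings. It holds for every $t_l<t_r$ once $V$ is small enough. Indeed, $U$ is upper semicontinuous in $(E,V)$ and equals $\frac12\ln(t_l/t_r)<0$ on $\Sigma$ at $V=0$.

### E. Hermitian hopping case

**Theorem 4.** *For fixed $t_l=t_r$, $\gamma_r$ and $V>0$, one has $X_N=O(\ln N)$.*

The proof, in Appendix E, shows that on average only $O(\ln N)$ eigenstates are appreciably changed by the impurity. This agrees with the trend found numerically in Ref. [8]. The two left-localized regions of Ref. [6] look alike at small size, but they are asymptotically different. The shift is of order $\sqrt N$ for the unidirectional bulk and at most logarithmic for the Hermitian one.

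## IV. Conclusions

We have derived the response of a disordered chain to a single non-Hermitian bond. First, for unidirectional hopping the mcom obeys the square-root law (9) throughout the phase diagram. This confirms the non-monotonicity found in Ref. [6], locates its boundaries, and corrects its size dependence. Second, the scale-free regime is a finite-size window, described by Eq. (11). Third, the scale-free effect also disappears for bidirectional hopping without real wings and for a Hermitian bulk.

Circuits like that of Ref. [7] could test Eq. (11) by varying $NV^2/t_r^2$. We have not obtained the coefficient of $\sqrt N$ for $0<t_l<t_r$, nor treated real wings in that case or a second, reverse impurity hopping.

## Appendix A: Center of mass of a randomly ordered walk

**Lemma.** *Let $\sum_n y_n=0$ and $s^2=N^{-1}\sum_n y_n^2$. Assume, for a constant $K$, that*

*(a) $s\ge1/K$ and $N^{-1}\sum_n|y_n|^3\le K$;*

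*(b) there are disjoint pairs of steps whose differences $g_j>0$ satisfy $g_j\le KN^{-1/4}$ and $\Gamma\equiv\sum_jg_j\ge N^{3/4}/K$.*

*Then the function $D$ of Eq. (5) satisfies, for all real $h$,*

$$
D(h)=NF\Big(\frac h{s\sqrt N}\Big)+O\big(|h|N^{3/8}\ln^3N\big), \tag{A1}
$$

*with a constant depending only on $K$.*

We use two known facts about uniformly random orderings. Let $n_k=k(N-k)/N$, and let $\Phi$ be the standard normal distribution function.

- Höglund's theorem [16] states that, for $1\le k<N$ and an absolute constant $C$,

$$
\sup_z\Big|\mathbb P\Big(\frac{S_k-hk/N}{s\sqrt{n_k}}\le z\Big)-\Phi(z)\Big|\le\frac{C\,N^{-1}\sum_n|y_n|^3}{s^3\sqrt{n_k}}. \tag{A2}
$$

- If a function of the ordering changes by at most $\beta$ under any transposition, it deviates from its mean by more than $\lambda$ with probability at most $2e^{-\lambda^2/(2N\beta^2)}$. This is Azuma's inequality for permutations [17].

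**Step 1: an exact decomposition.** Sparre Andersen's theorem [18] expresses the mean position of the first maximum of a walk as $\sum_k\mathbb P(S_k>0)$. We need an analogue for the weights $e^{S_n}$.

With $S_0=0$, let $Z_{i,j}=\sum_{n=i}^je^{S_n}$ and $J_{i,j}=Z_{i,j}^{-1}\sum_{n=i}^jne^{S_n}$. Define

$$
A_k=J_{0,k}-J_{0,k-1}=\frac{e^{S_k}(k-J_{0,k-1})}{Z_{0,k}},\qquad
B_k=J_{1,k}-J_{0,k}=\frac{J_{1,k}}{Z_{0,k}}.
$$

Then $0\le A_k\le ke^{S_k}$ and $0\le B_k\le ke^{-S_k}$.

Let $Q_k$ be the average of $A_k$ over the $k$ rotations of $(x_1,\dots,x_k)$, all of which preserve $S_k$. Since

$$
J_{1,k}(x_1,\dots,x_k)=1+J_{0,k-1}(x_2,\dots,x_k,x_1),
$$

the same average of $B_k$ is $1-Q_k$. Hence

$$
|Q_k-\mathbf 1(S_k>0)|\le\omega(S_k),\qquad\omega(x)=\min(1,Ne^{-|x|}). \tag{A3}
$$

Telescoping $\mathbb EJ_{1,N}=1+\mathbb EJ_{0,N-1}$ gives

$$
D(h)=\sum_{k=1}^{N-1}\big[q_k(h)-\tfrac12\big],\qquad q_k=\mathbb EQ_k. \tag{A4}
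$$

This step uses neither (a) nor (b).

**Step 2: Gaussian approximation.** By (A2), any unit interval contains $S_k$ with probability at most $C/\sqrt{n_k}$. Thus $\mathbb E\omega(S_k)\le C\ln N/\sqrt{n_k}$ for all $h$. Set

$$
r_k(h)=q_k(h)-\Phi\Big(\frac h{s\sqrt N}\sqrt{\frac k{N-k}}\Big).
$$

Equations (A2) and (A3) give

$$
\sup_h|r_k|\le C\ln N/\sqrt{n_k}. \tag{A5}
$$

At fixed $h$ this error exceeds the effect we seek. We therefore show that it varies slowly with $h$.

**Step 3: derivative bounds.** For $p\in\mathbb R^k$, let $\partial_p$ be the derivative along $p$ in the variables $(x_1,\dots,x_k)$. Let $\|p\|$ be the largest absolute value of a sum of consecutive entries of $p$.

Any combination $Z$ of the $e^{S_n}$ with nonnegative coefficients obeys $|\partial_{p_1}\cdots\partial_{p_m}Z|\le Z\prod_i\|p_i\|$. Both $A_k$ and $B_k$ are products and quotients of at most four such combinations. For $m\le3$ they therefore obey the same bound, up to a constant.

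A rotation at most doubles $\|p\|$. So the derivatives of $Q_k$ are bounded both by a multiple of $Q_k$ and by a multiple of $1-Q_k$. With (A3), this yields

$$
|\partial_{p_1}\cdots\partial_{p_m}Q_k|\le C\,\omega(S_k)\prod_i\|p_i\|,\qquad1\le m\le3. \tag{A6}
$$

The derivative $\partial_h$ corresponds to $p=\mathbf 1/N$, where $\mathbf 1=(1,\dots,1)$. This direction has norm at most one.

**Step 4: summation by parts.** We use an exchangeable-pair argument in the style of Stein [19]. Put $f=\partial_hQ_k$. Let $\eta_j=+1$ if only the larger member of pair $j$ is among the first $k$ steps. Let $\eta_j=-1$ if only the smaller member is, and $\eta_j=0$ otherwise.

Swapping the two members preserves $\mathbb E$ and reverses $\eta_j$. Hence $2\mathbb E[\eta_jf]=\mathbb E[\eta_j(f-f^{\rm swap})]$. When $\eta_j\ne0$, the swap changes one argument of $f$ by $-\eta_jg_j$. Taylor's formula, (A6) and $\sum_j g_j^2\le C\sqrt N$ give

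$$
2\,\mathbb E\Big[f\sum_j\eta_j\Big]=\mathbb E\,\partial_pf+O\big(\sqrt N\,\mathbb E\omega(S_k)\big). \tag{A7}
$$

Here $p_i=g_j$ if position $i\le k$ holds a member of pair $j$ whose partner lies beyond $k$, and $p_i=0$ otherwise. Every entry has mean

$$
\bar p=\frac{2\Gamma(N-k)}{N(N-1)},
$$

and $\mathbb E\,\partial_pf=N\bar p\,q_k''+\mathbb E\,\partial_{p-\bar p\mathbf 1}f$.

The sum $\sum_j\eta_j$ has mean zero. A transposition changes it by at most 2, and changes at most four entries of $p$. Apply the concentration inequality, with a union bound over intervals. It shows that $|\sum_j\eta_j|$ and $\|p-\bar p\mathbf 1\|$ are at most $C\sqrt{N\ln N}$ outside an event of probability $N^{-3}$. On that event both are $O(N)$.

Using (A6) in (A7), we obtain $N\bar p\,|q_k''|\le C\sqrt N\ln^{3/2}N/\sqrt{n_k}$. Since $N\bar p\ge cN^{-1/4}(N-k)$,

$$
\sup_h|r_k''|\le C\,\frac{N^{3/4}}{N-k}\,\frac{\ln^{3/2}N}{\sqrt{n_k}}. \tag{A8}
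$$

The Gaussian term in $r_k$ has second derivative at most $Ck/[N(N-k)]$, which is within this bound.

**Step 5: interpolation.** Landau's inequality on the real line reads $\sup|r'|^2\le4\sup|r|\,\sup|r''|$. With (A5) and (A8), it gives

$$
\sum_k\sup_h|r_k'|\le CN^{-1/8}\ln^{5/4}N\sum_k\frac N{(N-k)\sqrt k}\le CN^{3/8}\ln^3N.
$$

Rotation symmetry gives $\sum_kr_k(0)=D(0)=0$. So $\sum_kr_k(h)$ is within the error in (A1).

It remains to sum the Gaussian terms. Put $z=h/(s\sqrt N)$. The function $\Phi(z\sqrt{u/(1-u)})-\frac12$ is monotone in $u$ and bounded in magnitude by $|z|/\sqrt{1-u}$. Its sum over $u=k/N$ is therefore $N$ times its integral, up to $O(|h|)$. For $z>0$ and a standard normal variable $G$, that integral is

$$
\frac12\int_0^1\mathrm{Prob}\Big(u>\frac{G^2}{G^2+z^2}\Big)du=\frac12\Big\langle\frac{z^2}{G^2+z^2}\Big\rangle=F(z).
$$

Both the integral and $F$ are odd in $z$, which completes the proof. ∎

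## Appendix B: Derivation of the square-root law

Set $t_r=1$ and $h=2a$. By Eq. (3), all eigenvalues lie in the disc $|E|\le V+2$ for large $N$. The estimates below are uniform in this disc.

**Typical samples.** With probability $1-O(N^{-2})$:

1. all spacings $|V_m-V_n|$ with $m\ne n$ are at least $N^{-4}$;
2. the empirical distribution function of the $V_n$ is within $\ln N/\sqrt N$ of the uniform one.

The first statement is a union bound. The second is the Dvoretzky–Kiefer–Wolfowitz inequality, which bounds the probability of a deviation $\delta$ by $2e^{-2N\delta^2}$ [20]. The remaining samples contribute $O(1/N)$ to $X_N$, and we discard them.

Let $L_E(v)=\ln\max(|E-v|,N^{-6})$. The functions $L_E$, $L_E^2$ and $|L_E|^3$ have total variation $O(\ln^3N)$ on $[-V,V]$. By property 2, their sample averages equal the corresponding moments of $\ln|E-v|$ up to $O(N^{-1/2}\ln^4N)$. After centering, the truncated steps $-2L_E(V_n)$ thus satisfy hypothesis (a), with $s=2\sigma(E)+o(1)$.

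By property 1, at most one true step exceeds its truncated value. Call the excess $Y\ge0$. The constraint $S_N=2a$ gives

$$
Y=2NU(E)+O(\sqrt N\ln^4N). \tag{B1}
$$

We split the eigenvalues into three classes according to $Y$.

**Eigenvalues with $Y=0$.** We first verify hypothesis (b). One of the intervals $[-V,-V/2]$ and $[V/2,V]$ is at distance at least $V/2$ from $\mathrm{Re}\,E$. On it, $|\partial_v\ln|E-v||$ lies between two positive constants.

Divide this interval into cells of length $N^{-1/4}$. By property 2, each full cell contains at least $cN^{3/4}$ of the $V_n$. In each successive triple of cells, pair $\lfloor cN^{3/4}\rfloor$ points of the first cell with points of the third. This gives of order $N$ pairs, with step differences of order $N^{-1/4}$. The lemma applies, and since $F$ is Lipschitz,

$$
D_E(2a)=NF\Big(\frac a{\sigma(E)\sqrt N}\Big)+o(|a|\sqrt N). \tag{B2}
$$

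Next we identify the distribution of these eigenvalues, by the potential-theoretic argument of Ref. [10]. For nonreal $E$ with $U(E)\ne0$,

$$
N^{-1}\ln|P(E)-e^{-a}|\to\max(U(E),0).
$$

These potentials are bounded in $L^2_{\rm loc}$, so they converge as distributions. The eigenvalue distribution therefore tends to $\mu=(2\pi)^{-1}\nabla^2\max(U,0)$. Off the real axis $\mu=\nu$. Also, $\mu$ has no atoms, because its potential is continuous.

Eigenvalues with $Y>0$ approach the real axis. By (B1), those with $Y=0$ approach $\{U=0\}$, which has at most two real points. Hence the counting measure of the $Y=0$ eigenvalues, divided by $N$, converges to $\nu$. This holds along every sequence of typical samples.

The functions $E\mapsto F(\alpha/\sigma(E))/\alpha$ are bounded and equicontinuous for bounded $\alpha$. Summing (B2) thus gives the right side of Eq. (8). It remains to show that the other two classes contribute $o(|a|\sqrt N)$.

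**A bound for $Y>0$.** Put $\rho=|h|+2\ln N$. The variables $S_{N-k}$ and $h-S_k$ have the same law. Pairing $k$ with $N-k$ in (A4) and using (A3) gives

$$
|D_E(h)|\le1+2\sum_{k=1}^{N-1}\mathbb P(|S_k|\le\rho). \tag{B3}
$$

If $\tilde S_k$ is the truncated walk, then $S_k$ equals $\tilde S_k$ or $\tilde S_k+Y$. Applying (A2) to $\tilde S_k$,

$$
\mathbb P(|S_k|\le\rho)\le\mathbb P(|\tilde S_k|\le\rho)+\mathbb P(|\tilde S_k+Y|\le\rho)\le C\rho/\sqrt{n_k}. \tag{B4}
$$

In particular, $|D_E|\le C\rho\sqrt N$.

**Eigenvalues with $0<Y\le N^{9/10}$.** Each lies in a disc $|E-V_n|<N^{-6}$. Write $P=(E-V_n)P_n$. In that disc $|P_n'/P_n|\le2N^5$, so $P'=P_n(V_n)[1+O(1/N)]$. Hence $P$ is injective there, and the disc holds at most one eigenvalue.

By (B1) and the Hölder continuity of $U$, the corresponding site has $|U(V_n)|\le CN^{-1/10}$. On $(-V,V)$ we have $U''(x)=1/(V^2-x^2)\ge V^{-2}$. Such $V_n$ therefore lie in at most two intervals, of total length $O(N^{-1/20})$. By property 2 there are $O(N^{19/20})$ of them. Their contribution to $X_N$ is $O(\rho N^{9/20})=o(|a|\sqrt N)$.

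**Eigenvalues with $Y>N^{9/10}$.** Let $m=\min(k,N-k)$. By (B4), the terms of (B3) with $m<N^{4/5}$ sum to $O(\rho N^{2/5})$.

The means of $\tilde S_k$ and $\tilde S_k+Y$ are $(h-Y)k/N$ and $h+(Y-h)(N-k)/N$. For $m\ge N^{4/5}$, both have magnitude at least $cmN^{-1/10}\gg\rho$, while the variance is at most $Cm$. Chebyshev's inequality bounds these terms by $CN^{1/5}/m$, and their sum by $CN^{1/5}\ln N$. Thus $|D_E|\le C\rho N^{2/5}=o(|a|\sqrt N)$.

This proves Eq. (8). Equation (9) follows from $F'(0)=\sqrt{\pi/8}$, with Proposition 1 covering $a=0$. ∎

## Appendix C: Derivation of the crossover function

Set $t_r=1$, so that $V=O(N^{-1/2})$. Equation (3) gives $|E|=1+O(N^{-1/2})$. The potential of the eigenvalues tends to $\max(\ln|E|,0)$, so their angles $\theta$ become uniformly distributed.

Expand

$$
\tfrac12x_n=-\ln|E|+\mathrm{Re}\Big(\frac{V_n}E+\frac{V_n^2}{2E^2}\Big)+O(N^{-3/2}),
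$$

and subtract the sample mean, which is $a/N$. By Kolmogorov's maximal inequality, the centered partial sums of $V_n^2$ tend to zero uniformly, in probability. Donsker's theorem then gives, jointly for all eigenvalues,

$$
\tfrac12S_{\lfloor uN\rfloor}\Rightarrow au+\sqrt w\cos\theta\;b(u),
$$

where $b$ is a standard Brownian bridge.

The center of mass divided by $N$ is a bounded continuous functional of this path. Its average therefore tends to $\frac12\partial_a\langle\ln I\rangle$, where

$$
I=\int_0^1e^{2au+2\sqrt T\,b(u)}du,\qquad T=w\cos^2\theta .
$$

The variable $TI$ has the law of $\int_0^Te^{2B(t)}dt$ for a Brownian motion conditioned on $B(T)=a$. A known formula for this functional [21] states that, for $\lambda\ge0$,

$$
\Big\langle\exp\Big(-\frac{\lambda e^a}{TI}\Big)\Big\rangle=\exp\Big(-\frac{\mathrm{arccosh}^2(\lambda+\cosh a)-a^2}{2T}\Big). \tag{C1}
$$

Let $y$ be an independent exponential variable of mean one. The left side of (C1) is the probability that $yTe^{-a}I>\lambda$. The right side is the probability that $\cosh\sqrt{a^2+2Ty}-\cosh a>\lambda$. These two variables thus have the same law. Averaging their logarithms gives

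$$
\langle\ln I\rangle=a+\int_0^\infty e^{-y}\ln(\cosh r-\cosh a)\,dy+\text{const},
$$

where the constant does not depend on $a$.

The $a$-derivative of the logarithm is the fraction in Eq. (12). It is bounded by one in magnitude, because $|a|\,\partial_r(\sinh r/r)\le\sinh r$ for $r\ge|a|$. We may therefore differentiate under the integral, obtaining $\frac12\partial_a\langle\ln I\rangle=\frac12+M(a,T)$. ∎

As $T\to\infty$ with $a=z\sqrt T$, the weight in $I$ concentrates at the almost surely unique maximizer of $zu+b(u)$. By Eq. (13), this maximizer has mean $\frac12+F(z)$.

## Appendix D: Proof for bidirectional hopping

Let $P$ now be the characteristic polynomial of the open Hermitian chain with hopping $\tau$. The eigenvalue equation of $H$ is again $P(E)=t_r^Ne^{-a}$.

Almost surely, the zero distribution of $P$ converges to $\varrho$. Hence $N^{-1}\ln|P/t_r^N|\to U$ locally uniformly off $\Sigma$. By upper semicontinuity of the logarithm and the hypothesis, this quantity is eventually below $-c$ in a neighborhood of $\Sigma$. All eigenvalues therefore approach the curve $\{U=0\}$, which avoids $\Sigma$. Their distribution tends to $\nu$, as in Appendix B.

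Fix a compact neighborhood of the curve that is disjoint from $\Sigma$. There the eigenvector satisfies

$$
\frac{\psi_n}{\psi_{n-1}}=t_rm_n,\qquad m_n=\frac1{E-V_n-\tau^2m_{n+1}},\qquad m_{N+1}=0 .
$$

The quantity $m_n$ is the first diagonal resolvent element of the Hermitian chain on sites $n,\dots,N$. It is analytic in $E$ and bounded away from zero and infinity. By the Combes–Thomas bound [22], altering the chain beyond site $n+d$ changes $m_n$ by $O(e^{-cd})$, uniformly in the potential.

We may therefore replace $m_n$ by its stationary half-line version $\hat m_n$, at a cost $O(1)$ in $\ln|\psi_k/\psi_0|$. Let

$$
\xi_n=\ln|\hat m_n|-\langle\ln|\hat m_n|\rangle,\qquad R_k(E)=\sum_{n=1}^k\xi_n .
$$

At an eigenvalue $\ln|\psi_N/\psi_0|=a$, so

$$
\ln|\psi_k/\psi_0|=\frac{ak}N+R_k(E)-\frac kNR_N(E)+O(1). \tag{D1}
$$

**Fixed energy.** We use Gordin's martingale decomposition [23]. Extend the potential to all integers, and let $\mathcal F_j$ be generated by the $V_i$ with $i\le j$. The series

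$$
d_j=\sum_{n\le j}\big(\langle\xi_n|\mathcal F_j\rangle-\langle\xi_n|\mathcal F_{j-1}\rangle\big)
$$

converges geometrically. It defines bounded, stationary, ergodic martingale differences, with $R_k=\sum_{j=1}^kd_j+O(1)$. By the martingale invariance principle, $R_{\lfloor uN\rfloor}/\sqrt N$ tends to a Brownian motion with variance $\sigma^2(E)=\langle d_1^2\rangle$. Doob's inequality gives $\langle\max_k|R_k|\rangle\le C\sqrt N$.

Suppose $\sigma(E)=0$. Then $R_k$ is uniformly bounded for almost every potential and, by continuity, for every potential. For the constant potentials $V_n=v$, this makes $|\hat m|$ independent of $v$. Since $E-v=1/\hat m+\tau^2\hat m$, the segment $E-[-V,V]$ would lie on an ellipse with foci $\pm2\tau$. That is impossible for $E\notin\Sigma$. Hence $\sigma(E)>0$.

**Passing to eigenvalues.** Each $R_k$ is harmonic in $E$. On a smaller neighborhood of the curve, its gradient is bounded by $C\int|R_k|\,d^2E$, integrated over the larger one. It follows that

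$$
\big\langle\max_k\sup_E|\nabla R_k|\big\rangle\le C\sqrt N .
$$

The fields $R_{uN}(E)/\sqrt N$, interpolated linearly in $u$, are thus tight as continuous functions of $(u,E)$.

Along any convergent subsequence, take a representation in which the fields and the eigenvalue distributions converge almost surely. For each $E$, the right side of (D1) divided by $\sqrt N$ has a limit distributed as $\alpha u+\sigma(E)b(u)$. By Fubini's theorem, almost surely this limit has a unique maximizer for $\nu$-almost every $E$. For eigenvalues tending to such an $E$, the normalized weight concentrates at that maximizer.

Averaging over eigenvalues and disorder, and using the last remark of Appendix C, gives Eq. (15). For $\alpha=0$ the maximizer is uniformly distributed, by rotation invariance of the bridge increments. ∎

## Appendix E: Proof for Hermitian hopping

Write $H=H_0+\gamma_r|1\rangle\langle N|$. The open Anderson chain $H_0$ has eigenvalues $\epsilon_j$ and real normalized eigenvectors $\phi_j$. Its averaged mcom is $(N+1)/2$ by reflection symmetry.

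We use two standard estimates, both uniform in $N$. The Kunz–Souillard bound [24,22] states that

$$
\Big\langle\sum_j|\phi_j(m)\phi_j(n)|\Big\rangle\le Ce^{-|m-n|/\xi} \tag{E1}
$$

for some $\xi<\infty$. Minami's bound [25] states that an interval of length $\delta$ contains two or more eigenvalues with probability at most $C(N\delta)^2$.

Consequently, with probability $1-O(N^{-2})$, all level spacings exceed $N^{-4}$ and $\sum_j|\phi_j(1)\phi_j(N)|\le e^{-N/2\xi}$. We restrict to this event, at a cost $O(1/N)$ in $X_N$.

The eigenvalues of $H$ solve

$$
1=\gamma_r\sum_j\frac{\phi_j(1)\phi_j(N)}{E-\epsilon_j}.
$$

The right side is exponentially small on each circle $|E-\epsilon_j|=N^{-4}/2$. By Rouché's theorem, each circle encloses exactly one eigenvalue $E_j$. Isolating the $j$th term gives $E_j-\epsilon_j=\gamma_r\phi_j(1)\phi_j(N)[1+o(1)]$. The eigenvector $(E_j-H_0)^{-1}|1\rangle$ is then proportional to

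$$
\phi_j+\gamma_r\phi_j(N)[1+o(1)]\sum_{i\ne j}\frac{\phi_i(1)}{E_j-\epsilon_i}\,\phi_i .
$$

The sum has norm at most $2N^4$. If $|\phi_j(N)|\le N^{-6}$, the eigenvector thus changes by $O(N^{-2})$, and its center of mass by $O(1/N)$.

It remains to count the states with $|\phi_j(N)|>N^{-6}$. Let $d=\lceil6\xi\ln N\rceil$. By completeness, at most $2d$ states have half or more of their weight on the last $d$ sites. Each of the others satisfies

$$
\sum_{m\le N-d}|\phi_j(m)\phi_j(N)|\ge N^{-6}/\sqrt2,
$$

so their expected number is $O(1)$ by (E1).

On average there are therefore $O(\ln N)$ exceptional states. Each moves by at most $N$ and enters the mcom with weight $1/N$. Hence $X_N=O(\ln N)$. ∎
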